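\documentclass{article}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\KG}{KG}
\newcommand{\kgstable}[3]{\KG(#1,#2)_{#3\text{-stable}}}

\title{A short proof of Meunier's conjecture\\ for 3-stable Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of the $s$-stable Kneser graph are the sets of $k$ points on an $n$-cycle with pairwise distances at least $s$, and its edges join disjoint sets. In 2011 Meunier conjectured that its chromatic number is $n-sk+s$. For $s=3$, Chen, Parker, and Zerbib recently confirmed this when $k=3$ or $n\ge k^3+3k^2$, using Hilton--Milner type theorems, an earlier topological theorem, and a computer search. We give a short proof for $s=3$ and all $n\ge 3k$. Apart from basic homology, it uses only the classical congruences modulo $2$ and $3$ for the degree of an equivariant map.
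\end{abstract}

\section{Introduction}

\subsection{Meunier's conjecture and the main result}

Let $n,k,s$ be integers with $k,s\ge2$ and $n\ge sk$, and write $[n]=\{1,\dots,n\}$. A subset of $[n]$ is \emph{$s$-stable} if $s\le |i-j|\le n-s$ for any two distinct elements $i,j$ of it. The graph $\kgstable{n}{k}{s}$ has the $s$-stable $k$-sets as vertices, two of them being adjacent when they are disjoint.

Lov\'asz~\cite{Lovasz} proved that $n-2k+2$ colors are needed to color all $k$-subsets of $[n]$ so that disjoint sets get different colors. Schrijver~\cite{Schrijver} showed that the $2$-stable sets already need that many. For general $s$, coloring each set by its least element gives $\chi(\kgstable{n}{k}{s})\le n-sk+s$, and Meunier proposed that one cannot do better.

\begin{conjecture}[Meunier \cite{Meunier}]
If $s\ge 2$ and $n\ge sk$, then
$$\chi(\kgstable{n}{k}{s})=n-sk+s.$$
\end{conjecture}

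This is known for $n=sk+1$ \cite{Meunier}, for even $s$ \cite{Chen}, for $k=2$ \cite{DMM}, and for $s\ge4$ and large $n$ (\cite{Jonsson}, as reported in \cite{CPZ}). For $s=3$, Daneshpajouh and Oszt\'enyi~\cite{DO} determined the chromatic number up to an error of one by studying neighborhood complexes. The error was recently removed in two ranges.

\begin{theorem}[Chen, Parker, and Zerbib \cite{CPZ}]\label{thm:CPZ}
The equality $\chi(\kgstable{n}{k}{3})=n-3k+3$ holds if {\rm(i)} $k\ge4$ and $n\ge k^3+3k^2$, or {\rm(ii)} $k=3$ and $n\ge9$.
\end{theorem}

Their proof uses \cite{DO} to exclude a color class with a common element. It then bounds the size of the other classes by two Hilton--Milner theorems for stable sets, and it settles $k=3$, $9\le n\le14$ with a SAT solver. We give a direct proof that needs none of these ingredients and places no further restriction on $n$.

\begin{theorem}\label{thm:main}
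For all $k\ge2$ and $n\ge 3k$,
$$\chi(\kgstable{n}{k}{3})=n-3k+3.$$
\end{theorem}

\subsection{Borsuk--Ulam theorems for step functions}

From now on $d=n-3k$, so that $d\equiv n\pmod 3$. A $3$-stable set follows a residue class modulo $3$ and occasionally slips forward, by $d$ steps in total. We let these slips occur at arbitrary real positions.

A \emph{pattern} is a right-continuous step function $\phi:\R\to\Z_3$ with $\phi(z+n)=\phi(z)+n$ for all $z$. We record each jump (new value minus old value) as an integer in $\{0,1,2\}$. The \emph{cost} of $\phi$ is the sum of its jumps over one period. Thus every cost is congruent to $d$ modulo $3$. The distance between two patterns is the measure of the subset of $[0,n)$ on which they differ.

A \emph{$t$-coloring of patterns} is a continuous map $w$ from the space of patterns to $\R_{\ge0}^t$ such that
\begin{itemize}
\item[(a)] $w(\phi)\ne0$ whenever $\phi$ has cost at most $d$;
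\item[(b)] $w(\phi)$ and $w(\psi)$ have disjoint supports whenever $\phi(z)\neq\psi(z)$ for all $z$.
\end{itemize}

\begin{theorem}\label{thm:even}
If $d$ is even, there is no $(d+2)$-coloring of patterns.
\end{theorem}

\begin{theorem}\label{thm:odd}
If $d$ is odd, there is no $(d+2)$-coloring of patterns.
\end{theorem}

In both proofs a coloring produces an equivariant map, and sliding the jumps along the line shows that this map has an additional symmetry up to homotopy. That symmetry contradicts the following classical theorem. Here and below $\omega=e^{2\pi i/3}$.

\begin{theorem}[see \cite{Borsuk,BSS}]\label{thm:degree}
Let $m\ge1$.
\begin{itemize}
\item[\rm(i)] A continuous map $f:S^m\to S^m$ with $f(-x)=-f(x)$ has odd degree.
\item[\rm(ii)] A continuous self-map $f$ of the unit sphere of $\CC^m$ with $f(\omega x)=\omega f(x)$ has degree $1$ modulo $3$.
\end{itemize}
\end{theorem}

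Several of the tools are borrowed. Spheres and joins parametrize the ways of cutting an interval in the theorems of Hobby and Rice~\cite{HR} and Alon~\cite{Alon}. Haviv~\cite{Haviv} derived Kneser-type bounds from such divisions, and our passage from a graph coloring to $w$ is a variant of that idea. Actions of odd order on Kneser-type problems go back to Alon, Frankl, and Lov\'asz~\cite{AFL}. The use of a third pattern in Section~\ref{sec:even} is in the spirit of the bounds of Babson and Kozlov~\cite{BK}, and the symmetries of Schrijver graphs were studied topologically by Schultz~\cite{Schultz}. What we add is the two families of patterns and the sliding argument.

\subsection{Paper organization}

Sections \ref{sec:even} and \ref{sec:odd} contain the proofs of Theorems \ref{thm:even} and \ref{thm:odd}. Section~\ref{sec:reduction} turns a graph coloring into a coloring of patterns, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Section~\ref{sec:counting} is not needed for that theorem. It shows that a reader who wants only Theorem~\ref{thm:CPZ}(i) can replace Section~\ref{sec:odd} by a brief counting argument.

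\section{Proof of Theorem \ref{thm:even}}\label{sec:even}

Suppose that $d$ is even and that $w$ is a $(d+2)$-coloring of patterns. If $d=0$, the three constant patterns give three disjoint nonempty supports in $[2]$, which is impossible. So let $d\ge2$, and put
$$S=\{x\in\R^d: |x_1|+\dots+|x_d|=n\}.$$
Extend each $x\in S$ periodically by $x_{j+d}=x_j$. Given $\theta\in\R$, divide the line into consecutive half-open intervals $I_j$ $(j\in\Z)$ of lengths $|x_j|$, with $I_1$ starting at $\theta$. On each nonempty $I_j$ set
$$(\phi_0,\phi_+,\phi_-)=\begin{cases}(j,\ j+1,\ j+2)&\text{if }x_j>0,\\ (j,\ j+2,\ j+1)&\text{if }x_j<0.\end{cases}$$
These three integer functions are nondecreasing and grow by $d$ over a period. Reduced modulo $3$, they are therefore patterns of cost at most $d$, and no two of them agree anywhere. Let
$$u=w(\phi_0),\qquad v=w(\phi_+)-w(\phi_-),\qquad f_\theta(x)=(v_i+v_{d+1}u_i)_{i=1}^d\in\R^d.$$
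Then $f_\theta(x)$ is continuous in $(\theta,x)$. Replacing $x$ by $-x$ fixes $u$ and negates $v$, so $f_\theta$ is odd.

\begin{lemma}\label{lem:nonzero}
The vector $f_\theta(x)$ is never zero.
\end{lemma}
\begin{proof}
By (a) and (b), $u\neq0$, the supports of $u$ and $v$ are disjoint, and $v$ has at least two nonzero coordinates. Suppose $f_\theta(x)=0$. Since $u_iv_i=0$, we get $v_i=0$ and $v_{d+1}u_i=0$ for all $i\le d$. Hence $v_{d+1}$ and $v_{d+2}$ are both nonzero. This forces $u=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
By Lemma~\ref{lem:nonzero} we may rescale each $f_\theta$ to an odd map $S\to S$. Define $T:S\to S$ by $(Tx)_j=x_{j+3}$. As $d$ is even, $T$ is an odd permutation of the coordinates, so $\deg T=-1$.

Let $L(x)=|x_1|+|x_2|+|x_3|$. The pairs $(0,x)$ and $(L(x),Tx)$ give the same signed intervals, with indices shifted by $3$, and hence the same patterns. Therefore
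$$x\mapsto f_{\lambda L(x)}(Tx),\qquad 0\le\lambda\le1,$$
is a homotopy from $f_0\circ T$ to $f_0$. Thus $\deg f_0=-\deg f_0$, contradicting Theorem~\ref{thm:degree}(i).
\end{proof}

\section{Proof of Theorem \ref{thm:odd}}\label{sec:odd}

Suppose that $d$ is odd and that $w$ is a $t$-coloring of patterns, where $t=d+2$. Put $N=d+3$. Then $N\ge4$ is even and $N\equiv n\pmod3$.

Let $J$ be the join of $N$ copies of $\Z_3$, a simplicial complex of dimension $t$. A point $x\in J$ consists of lengths $\ell_1,\dots,\ell_N\ge0$ with sum $n$ and values $y_1,\dots,y_N\in\Z_3$, where $y_j$ is ignored if $\ell_j=0$. The \emph{facets} ($t$-faces) correspond to the words $y\in\Z_3^N$, and a \emph{ridge} is obtained from a facet by setting one $\ell_j$ to zero. Extend the data to all $j\in\Z$ by
$$\ell_{j+N}=\ell_j,\qquad y_{j+N}=y_j-(-1)^jn.$$
Given $\theta\in\R$, divide the line into consecutive half-open intervals $I_j$ of lengths $\ell_j$, with $I_1$ starting at $\theta$. For $a\in\Z_3$ define the pattern
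$$\phi_a=(-1)^j(a-y_j)\quad\text{on }I_j.$$
No two of $\phi_0,\phi_1,\phi_2$ agree anywhere. Their costs depend only on the open face containing $x$. Merging two jumps cannot increase a cost, so costs do not increase on passing to a subface. Call a face \emph{good} if one of the three costs is at most $d$, and \emph{bad} otherwise. The good faces form a subcomplex $A$ of $J$.

\begin{lemma}\label{lem:bad}
On a bad face all three costs equal $N$. If a ridge $\ell_j=0$ is bad, then $(-1)^j(y_{j+1}-y_{j-1})=2$ in $\Z_3$.
\end{lemma}
\begin{proof}
From $I_j$ to $I_{j+1}$ the pattern $\phi_a$ jumps by $(-1)^{j+1}(2a-y_j-y_{j+1})$, so the three jumps are $0,1,2$ in some order. Hence the three costs add up to $3N$ on a facet, and to at most $3N$ on every face. A cost greater than $d$ is at least $d+3=N$, which gives the first assertion.

On a ridge $\ell_j=0$, all three patterns make the same jump $r\in\{0,1,2\}$ from $I_{j-1}$ to $I_{j+1}$, with $r\equiv(-1)^j(y_{j+1}-y_{j-1})$. The costs add up to $3(N-2)+3r$, so a bad ridge has $r=2$.
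\end{proof}

We use two simplicial automorphisms of $J$. The first, $g$, adds $1$ to every $y_j$, and so replaces $\phi_a$ by $\phi_{a-1}$. For the second, write $N=qP$, where $q$ is the largest power of $3$ dividing $N$, and let $T$ replace $(\ell_j,y_j)$ by $(\ell_{j+P},y_{j+P})$. Since $P$ is even,
\begin{equation}\label{eq:slide}
(0,x)\ \text{ and }\ (\ell_1+\dots+\ell_P,\,Tx)\ \text{ give the same three patterns.}
\end{equation}
The maps $g$ and $T$ commute, and both preserve $A$.

Let $Y\subset\CC$ be the union of the closed rays from $0$ through $1,\omega,\omega^2$. Let $\Sigma$ be the unit sphere of $\CC^{N/2}$, and let $E\subset\Sigma$ consist of the points whose last coordinate lies in $Y$. Then $E$ cuts the $t$-sphere $\Sigma$ into three balls $B,\omega B,\omega^2B$. Oriented like $\Sigma$, they form a basis of $H_t(\Sigma,E)$. The exact sequence of the pair gives
$$H_{t-1}(E)\cong\Z^3/\Z(1,1,1)\cong\Z[\omega],\qquad [\partial(\omega^iB)]\mapsto\omega^i.$$

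For $i\in[t]$ let $\zeta_i=\sum_{a\in\Z_3}w_i(\phi_a)\,\omega^a$. By (b), $\zeta_i\in Y$. By (a), some $\zeta_i$ is nonzero if $x\in A$. Two points of $Y$ have sum zero only if both are zero. Hence normalizing
$$(\zeta_1+\zeta_2,\ \zeta_3+\zeta_4,\ \dots,\ \zeta_{t-2}+\zeta_{t-1},\ \zeta_t)\in\CC^{N/2}$$
defines maps $f_\theta:A\to E$, continuous in $(\theta,x)$, with $f_\theta(gx)=\omega f_\theta(x)$. By \eqref{eq:slide}, varying $\theta$ gives a homotopy from $f_0\circ T$ to $f_0$, as in Section~\ref{sec:even}.

For an integral $t$-chain $K$ of $J$ whose boundary lies in $A$, put
$$\delta(K)=(f_0)_*[\partial K]\in\Z[\omega].$$
Then $\delta$ is additive and vanishes on good facets. Moreover $\delta(gK)=\omega\,\delta(K)$ and $\delta(TK)=\delta(K)$. In particular,
\begin{equation}\label{eq:zero}
\delta(K)=0\quad\text{whenever}\quad T\partial K=g^{\pm1}\partial K.
\end{equation}

The join of the $i$th and $j$th copies of $\Z_3$ is the graph $K_{3,3}$. Forbidding one value of $y_j-y_i$ leaves a hexagon, which $g$ rotates by a third of a turn. Split $[N]$ into pairs and choose such a hexagon for each pair. We call the join $S\subset J$ of these hexagons a \emph{hexagonal sphere}. It is homeomorphic to $\Sigma$, with $g$ corresponding to multiplication by $\omega$. We orient its facets accordingly, and also write $S$ for their sum.

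\begin{lemma}\label{lem:degree}
Let $S$ be a hexagonal sphere, and let $C$ be a $t$-chain of $S$ with boundary in $A$ such that $S=C+gC+g^2C$. Then $\delta(C)\equiv1\pmod{1-\omega}$.
\end{lemma}
\begin{proof}
The group generated by $g$ permutes the simplices of $S$ freely, and $\Sigma$ is $(t-1)$-connected. So $f_0|_{S\cap A}$ extends, one orbit of simplices at a time, to an equivariant map $\bar f:S\to\Sigma$. Write $\bar f_*[C]=\sum_{i=0}^2b_i[\omega^iB]$ in $H_t(\Sigma,E)$. Taking boundaries gives $\delta(C)=b_0+b_1\omega+b_2\omega^2$, while adding the three translates of $C$ gives $\deg\bar f=b_0+b_1+b_2$. Since $\Z[\omega]/(1-\omega)=\Z_3$, the lemma follows from Theorem~\ref{thm:degree}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
We find $S$ and $C$ that violate Lemma~\ref{lem:degree}.

\textbf{Case 1.} $3\nmid n$. Here $P=N$, so $T$ subtracts $(-1)^jn$ from each $y_j$. Let $m=4$ if $N/2$ is even, and $m=5$ otherwise. Take the pairs $\{1,3\}$ and $\{2,m\}$, and split the remaining indices into pairs of equal parity. Forbid $y_j-y_i=2$ in every pair $i<j$. Let $S$ be the resulting sphere and $C$ the sum of its facets with $y_2=0$, so that $S=C+gC+g^2C$. We have
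$$\partial C=R*(\alpha-\beta),$$
where $\alpha,\beta$ are two vertices in the $m$th copy of $\Z_3$, and $R$ is the fundamental cycle of the join of all the hexagons except the one on $\{2,m\}$. The ridges in $\partial C$ have $\ell_2=0$ and $y_3-y_1\ne2$, so they are good by Lemma~\ref{lem:bad}.

Both $g$ and $T$ rotate each hexagon of $R$, because its two indices have equal parity. Hence both fix the cycle $R$. On the $m$th copy of $\Z_3$, the map $T$ acts as $g$ or $g^{-1}$. Thus $T\partial C=g^{\pm1}\partial C$, and $\delta(C)=0$ by \eqref{eq:zero}.

\textbf{Case 2.} $3\mid n$. Now indices can be read modulo $N$, and $T$ is a cyclic shift of order $q$. Let $S$ be the hexagonal sphere given by $y_{2i-1}\ne y_{2i}$ for all $i$. Both $g$ and $T$ preserve $S$, and they preserve its orientation because they have odd order.

Join two bad facets of $S$ if they share a bad ridge, and call the connected components \emph{clusters}. We identify a cluster $K$ with the sum of its facets. A bad ridge of $S$ lies in exactly two facets of $S$, and these are bad and belong to the same cluster. So it cancels in $\partial K$, and $\delta(K)$ is defined.

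\textbf{Claim.} No cluster is fixed by $g$ or by $T$.

Call the pairs $\{2i,2i+1\}$ \emph{junctions}. Each index $j$ has two cyclic neighbors: its partner $j^*$ in a hexagon and its partner $j'$ in a junction. Say that $j$ \emph{leads} in a facet $y$ if $y_{j'}\ne y_j+1$. Every junction has a leading index, and if both of its indices lead then their values are equal. So we may define the \emph{label} of a junction as $y_j$, for any leading index $j$ in it.

Suppose two facets of $S$ share a bad ridge $\ell_j=0$, so that they differ only in $y_j$. For either parity of $j$, Lemma~\ref{lem:bad} says that $y_{j^*}=y_{j'}+1$. Since $y_j\ne y_{j^*}$, the index $j'$ leads in both facets. Consequently,
\begin{equation}\label{eq:lead}
\text{every junction has an index other than $j$ that leads in both facets.}
\end{equation}
The labels are therefore constant on each cluster. As $g$ adds $1$ to every label, it fixes no cluster.

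Suppose $TK=K$. Then the $q$ junctions $\{iP,iP+1\}$ all have the same label $a$ on $K$. In any facet of $K$, the pattern $\phi_a$ is zero on $I_h$ for every leading index $h$ of these junctions. Cut the period inside one such interval at each of the $q$ junctions. This splits the cost $N$ of $\phi_a$ into $q$ parts, each divisible by $3$. The choice of intervals does not matter, since $\phi_a$ does not jump between two leading indices of a junction.

When we cross a bad ridge, \eqref{eq:lead} shows that at most one part can change. The sum remains $N$, so none does. Thus each part is constant on $K$. Since $T$ permutes the parts cyclically, they are all equal. Hence $3q\mid N$, contrary to the choice of $q$. This proves the claim.

By the claim, the clusters fall into triples $\{K,gK,g^2K\}$. The good facets of $S$ also fall into triples under $g$. Let $C$ be the sum of one member of each triple of either kind. Then $S=C+gC+g^2C$, and $\delta(C)$ is the sum of $\delta(K)$ over the chosen clusters.

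The map $T$ permutes the triples of clusters. If it fixes the triple of $K$, then $TK=g^{\pm1}K$ by the claim, and $\delta(K)=0$ by \eqref{eq:zero}. The other triples form $T$-orbits whose sizes are divisible by $3$. Modulo $1-\omega$, the value $\delta(K)$ is unchanged by both $g$ and $T$, so each such orbit contributes zero. Therefore $\delta(C)\equiv0\pmod{1-\omega}$.
\end{proof}

\section{A reduction lemma}\label{sec:reduction}

\begin{lemma}\label{lem:reduction}
If $\kgstable{n}{k}{3}$ has a proper coloring $c$ with colors in $[t]$, then there is a $t$-coloring of patterns.
\end{lemma}
\begin{proof}
For a pattern $\phi$ and $p\in\Z$, let $\mu_p(\phi)$ be the measure of the set of $z\in[p-1,p)$ with $\phi(z)\equiv p\pmod 3$. Note that $\mu_{p+n}=\mu_p$. Define the continuous map
$$w(\phi)=\sum_F\Big(\prod_{p\in F}\max\big\{\mu_p(\phi)-\tfrac12,\,0\big\}\Big)\,e_{c(F)},$$
where $F$ runs over the $3$-stable $k$-sets and $e_1,\dots,e_t$ is the standard basis of $\R^t$.

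If $\phi$ and $\psi$ agree nowhere, then $\mu_p(\phi)+\mu_p(\psi)\le1$ for all $p$. A set contributing to $w(\phi)$ is then disjoint from every set contributing to $w(\psi)$, so their colors differ. This proves (b).

For (a), let $\phi$ have cost at most $d$. Then $\phi$ lifts to a nondecreasing function $\Phi:\R\to\Z$ with $\Phi(z+n)=\Phi(z)+d$: use the jumps of $\phi$, and add the missing multiple of $3$ once in each period. The function $h(p)=p-\Phi(p)$ on $\Z$ satisfies
$$h(p)\le h(p-1)+1,\qquad h(p+n)=h(p)+3k.$$
For $i\in\Z$, let $p_i$ be the least integer with $h(p_i)\ge3i$. Then $h(p_i)=3i$ and $h(p_i-1)=3i-1$. So $\Phi$ equals $p_i-3i$ throughout $[p_i-1,p_i]$, and $\mu_{p_i}(\phi)=1$. The two displayed relations also give $p_{i+1}\ge p_i+3$ and $p_{i+k}=p_i+n$. Hence $p_1,\dots,p_k$, taken modulo $n$, form a $3$-stable $k$-set that contributes to $w(\phi)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

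\begin{proof}[Proof of Theorem \ref{thm:main}]
Coloring by the least element uses at most $d+3=n-3k+3$ colors. By Lemma~\ref{lem:reduction}, a proper coloring with $d+2$ colors would give a $(d+2)$-coloring of patterns. Theorem~\ref{thm:even} rules this out for even $d$, and Theorem~\ref{thm:odd} rules it out for odd $d$.
\end{proof}

\section{A counting approach}\label{sec:counting}

For large $n$, the case of odd $d$ also follows from the case of even $d$. The first step below is the removal of a color class with a common element, as in \cite{CPZ}. The rest is the deletion argument of Kiselev and Kupavskii~\cite[Section~3]{KK}, with the unstable pairs added.

\begin{proof}[Proof of Theorem \ref{thm:CPZ}(i) without Section \ref{sec:odd}]
Consider a proper coloring with $t=d+2$ colors. By Theorem~\ref{thm:even} and Lemma~\ref{lem:reduction}, $d$ is odd. Suppose all members of some color class share an element, which we may take to be $n$. Then the subgraph $\kgstable{n-1}{k}{3}$ is colored with $(d-1)+2$ colors, which the same two results exclude.

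So for each nonempty class, a smallest set meeting all its members has some size $\tau\ge2$. Choose an element of one fixed such set. Then, $\tau-1$ times, fix a member of the class that avoids the elements chosen so far, and choose one of its elements. The possible choices produce at most $\tau k^{\tau-1}$ sets of size $\tau$, and every member of the class contains one of them. Call these sets, for all classes, \emph{forbidden}, along with the $2n$ pairs at cyclic distance at most $2$. Every $k$-subset of $[n]$ contains a forbidden set.

Select each element of $[n]$ independently with probability $\rho=n/(4(kt+n))$. Since $t\ge n/2$, we have $k\rho\le\frac12$, and so $\tau k^{\tau-1}\rho^\tau\le2k\rho^2$. Deleting one element from each selected forbidden set leaves at most $k-1$ elements. Taking expectations,
$$k-1\ \ge\ n\rho-2(kt+n)\rho^2=\frac{n^2}{8(kt+n)}.$$
As $t<n$, this gives $n<8k^2$, which is at most $k^3+3k^2$ for $k\ge5$. For $k=4$ it reads $n^2\le120n-960$, so $n<112=k^3+3k^2$. Both contradict the hypothesis.
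\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Alon} N. Alon. Splitting necklaces. \emph{Adv. Math.} 63 (1987), 247--253.

\bibitem{AFL} N. Alon, P. Frankl, and L. Lov\'asz. The chromatic number of Kneser hypergraphs. \emph{Trans. Amer. Math. Soc.} 298 (1986), 359--370.

\bibitem{BK} E. Babson and D. N. Kozlov. Complexes of graph homomorphisms. \emph{Israel J. Math.} 152 (2006), 285--312.

\bibitem{BSS} I. B\'ar\'any, S. B. Shlosman, and A. Sz\H{u}cs. On a topological generalization of a theorem of Tverberg. \emph{J. London Math. Soc.} (2) 23 (1981), 158--164.

\bibitem{Borsuk} K. Borsuk. Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are. \emph{Fund. Math.} 20 (1933), 177--190.

\bibitem{Chen} P.-A. Chen. On the multichromatic number of $s$-stable Kneser graphs. \emph{J. Graph Theory} 79 (2015), 233--248.

\bibitem{CPZ} W.-C. Chen, A. Parker, and S. Zerbib. The chromatic number of 3-stable Kneser graphs. arXiv:2607.12912, 2026.

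\bibitem{DMM} H. R. Daneshpajouh, F. Meunier, and G. Mizrahi. Colorings of complements of line graphs. \emph{J. Graph Theory} 98 (2021), 216--233.

\bibitem{DO} H. R. Daneshpajouh and J. Oszt\'enyi. On the neighborhood complex of $\vec s$-stable Kneser graphs. \emph{Discrete Math.} 344 (2021); arXiv:1904.08219.

\bibitem{Haviv} I. Haviv. The chromatic number of Kneser hypergraphs via consensus division. arXiv:2311.09016, 2023.

\bibitem{HR} C. R. Hobby and J. R. Rice. A moment problem in $L_1$ approximation. \emph{Proc. Amer. Math. Soc.} 16 (1965), 665--670.

\bibitem{Jonsson} J. Jonsson. On the chromatic number of certain stable Kneser graphs. Manuscript, 2012.

\bibitem{KK} S. Kiselev and A. Kupavskii. Trivial colors in colorings of Kneser graphs. arXiv:2012.14528.

\bibitem{Lovasz} L. Lov\'asz. Kneser's conjecture, chromatic number, and homotopy. \emph{J. Combin. Theory Ser. A} 25 (1978), 319--324.

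\bibitem{Meunier} F. Meunier. The chromatic number of almost stable Kneser hypergraphs. \emph{J. Combin. Theory Ser. A} 118 (2011), 1820--1828.

\bibitem{Schrijver} A. Schrijver. Vertex-critical subgraphs of Kneser graphs. \emph{Nieuw Arch. Wisk.} (3) 26 (1978), 454--461.

\bibitem{Schultz} C. Schultz. The equivariant topology of stable Kneser graphs. arXiv:1003.5688, 2010.

\end{thebibliography}

\end{document}
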